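\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{definitions}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Hr}{\mathbf{H}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\BMS}{m_{\mathrm{BMS}}}
\newcommand{\tBMS}{\widetilde m_{\mathrm{BMS}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{An Elementary Proof of the Dichotomy of Mohammadi-Oh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dufloux showed that a finite Bowen-Margulis-Sullivan measure on the frame bundle of a hyperbolic manifold with Zariski-dense fundamental group is recurrent under a connected subgroup of the horospherical group if the growth exponent exceeds the codimension of that subgroup, and is dissipative otherwise. We prove this, critical case included, by two covering arguments. They use no entropy theory, no projection theorem and no mixing, and they do not require Zariski density. We also give direct proofs of the accompanying dimension formulas.
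\end{abstract}

\section{Introduction}
\subsection{Statement of results}
Let $n\geq2$, let $G=\SO^o(1,n+1)$ act on the hyperbolic space $\Hr^{n+1}$, and write $G=KAN$ for an Iwasawa decomposition, so that $N\simeq\R^n$. A discrete non-elementary subgroup $\Gamma$ of $G$ has a growth exponent $\delta>0$ and a Bowen-Margulis-Sullivan (BMS) measure on $\Gamma\backslash G$. The purpose of this paper is to give a simple proof of the following theorem, which is due to Dufloux \cite[Theorem A]{Duf} when $\Gamma$ is Zariski-dense.

\begin{theoremA}
Suppose that the BMS measure of $\Gamma$ is finite, and let $U$ be an $m$-plane in $N$, $1\leq m\leq n$. For the right action of $U$ on $\Gamma\backslash G$, the BMS measure is
\begin{itemize}
\item totally dissipative, and not ergodic, when $\delta\leq n-m$;
\item totally recurrent when $\delta>n-m$.
\end{itemize}
In the first case, some Borel set of full measure meets each $U$-orbit at most once.
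\end{theoremA}

The terminology is explained in section \ref{ss.rec}. Dufloux obtains the dichotomy from a quantitative statement \cite[Theorem 4.1]{Duf}: the BMS measure has dimension $\max\{0,\delta-(n-m)\}$ along $U$, and dimension $\min\{\delta,n-m\}$ transversally to $U$ in $N$. We do not need this for Theorem A, but we prove it afterwards (Theorem \ref{th.dim}), again without Zariski density. The same estimates also give the second theorem of \cite{Duf}.

\begin{definitions}
A finite measure on $\R^n$ of exact dimension $\delta$ is \emph{regular} if its orthogonal projection onto every $k$-plane, $1\leq k\leq n-1$, has exact dimension $\min\{\delta,k\}$.
\end{definitions}

\begin{theoremB}
Suppose that $\Gamma$ is Zariski-dense and that its BMS measure is finite. Let $\nu$ be its Patterson-Sullivan measure. For $\nu$-almost every $\xi$, stereographic projection from $\xi$ sends $\nu$ to a regular measure on $\R^n$.
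\end{theoremB}

\subsection{Background and motivation}
The subject starts with Mohammadi and Oh \cite{MO}, who considered convex-cocompact groups in $\Hr^3$ with $\delta>1$. They derived recurrence from a theorem of Marstrand \cite{Mar}, on their way to the ergodicity of the Burger-Roblin measure. Maucourant and Schapira \cite{MS} proved that both measures are $U$-ergodic when $\Gamma$ is Zariski-dense, the BMS measure is finite and $\delta>n-m$. They also proved divergence of typical orbits when $\delta<n-m$. The critical case $\delta=n-m$ was settled for the BMS measure in \cite{Duf}. For the Burger-Roblin measure in that case, see \cite{Duf2}, where finiteness of the Hausdorff measure of a convex-cocompact limit set is combined with the Besicovitch-Federer theorem.

The proof of Theorem A in \cite{Duf} constructs conditional measures along $U$ and computes their dimension from Marstrand's theorem and a Ledrappier-Young formula, using Winter's mixing theorem. It then applies a criterion that converts dimension into dynamics. Our proof uses none of these tools, and works directly with the return times of a compact set.
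\begin{itemize}
\item If $\delta\leq n-m$, a count of balls shows that the return times to a suitable large compact set cannot accumulate, except perhaps at time $0$. Looking at the same orbit from a second point removes this exception. This observation is all that the critical case requires. The frame flow then dilates the gap around time $0$ to any size.
\item If $\delta>n-m$ and a compact set has bounded return times, the frame flow makes them as small as we like. The set then has little mass in each thin tube parallel to $U$. Counting the tubes shows that it is negligible.
\end{itemize}
Beyond basic measure theory, the only theorem used is Birkhoff's, once, in the second case.

Several ingredients are borrowed. Averaging over rotations of the frame is common to \cite{MO,MS,Duf}. Steps 1 and 2 of Proposition \ref{prop.diss} adapt Sullivan's bound on the Hausdorff measure of conical limit points \cite{Sul} and the classical estimate for plane sections of a set of finite Hausdorff measure \cite{Mar,Mat}. Bounding the mass of tubes by potentials is the method of Kaufman \cite{Kau} and Mattila \cite{Mat}. Rescaling by the flow is familiar from the theory of leafwise measures \cite{EL}. Our proof of Theorem \ref{th.dim} follows the Euclidean theory of typical projections and sections \cite{Mat,HK,JM}. That of Theorem B is a pointwise version of the local entropy averages of Hochman and Shmerkin \cite{HS}, and avoids the theory of fractal distributions used in \cite{Duf}.

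Section 2 contains the Euclidean facts we need, and section 3 describes the BMS measure along $N$. Theorems A and \ref{th.dim} are proved in section 4, and Theorem B in section 5. For Theorem A it is enough to read sections \ref{ss.tubes}, \ref{s.PS} and \ref{ss.dyn}.

\section{Preliminaries}
\subsection{Tubes}\label{ss.tubes}
Balls are open, and $B_r=B(0,r)$. Given an $m$-dimensional linear subspace $U$ of $\R^n$, put $k=n-m$, let $\pi$ be the orthogonal projection onto $U^\perp$, and let
\[ T_r=\{y\in\R^n\ ;\ |\pi y|<r\}. \]
We write $\mathrm d\theta$ for the Haar probability measure on $\SO(n)$. There is a constant $C_0=C_0(n)$ such that, for $y\neq0$ and $r>0$,
\begin{equation}\label{eq.tube}
\int \mathbf 1_{\theta T_r}(y)\dd\theta\leq C_0\,(r/|y|)^k .
\end{equation}
Indeed, $\theta^{-1}y/|y|$ is uniformly distributed on the unit sphere, and $U$ cuts that sphere in a subsphere of codimension $k$.

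\subsection{Dimension of measures}
The lower and upper local dimensions of a Radon measure $\lambda$ on $\R^d$ at $y$ are the lower and upper limits of $\log\lambda(B(y,r))/\log r$ as $r\to0$. If both equal $s$ almost everywhere, $\lambda$ has \emph{exact dimension} $s$. We use three standard facts. For the first two, see \cite[2.12 and 2.14]{Mat}.
\begin{itemize}
\item[(D1)] The $\lambda$-averages of a locally integrable function $f$ over $B(y,r)$ tend to $f(y)$ for $\lambda$-almost every $y$. In particular, if $\lambda'\ll\lambda$ is Radon, the local dimensions of $\lambda'$ and $\lambda$ agree $\lambda'$-almost everywhere.
\item[(D2)] The limit of $r^{-d}\lambda(B(y,r))$ exists in $(0,\infty]$ for $\lambda$-almost every $y$. If it is finite $\lambda$-almost everywhere, $\lambda$ is absolutely continuous.
\item[(D3)] Fix an integer $b\geq2$, and let $D_j(y)$ be the $b$-adic cube of side $b^{-j}$ containing $y$. If $\lambda$ is finite, its local dimensions can almost everywhere be computed with the cubes $D_j(y)$ in place of balls.
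\end{itemize}
Fact (D3) follows from the Borel-Cantelli lemma, since the set where $\lambda(D_j(y))<j^{-2}\lambda(B(y,b^{-j}))$ has measure at most $3^dj^{-2}\lambda(\R^d)$. Cubes in $\R^n$ will always be taken in orthonormal coordinates adapted to $U\oplus U^\perp$.

\subsection{A fixed projection}
The next lemma is a form of the local entropy averages of \cite{HS}. It is used only for Theorem B.

\begin{lemma}\label{lem.lea}
Let $\lambda$ be a probability measure on $[0,1)^n$ and put
\[ p_j(y)=\frac{\lambda\big(D_j(y)\cap\pi^{-1}\pi D_{j+1}(y)\big)}{\lambda(D_j(y))}. \]
For $\lambda$-almost every $y$ and all large $J$, we have $\pi\lambda(\pi D_J(y))\leq J^2\prod_{j=0}^{J-1}p_j(y)$.
\end{lemma}
\begin{proof}
Let $q_j(y)=\pi\lambda(\pi D_{j+1}(y))/\pi\lambda(\pi D_j(y))$ and $Z_J=\prod_{j<J}q_j/p_j$. Take a cube $D$ of level $j$ with $\lambda(D)>0$, and a cube $I\subset\pi D$ of level $j+1$. The integral of $q_j/p_j$ over $D\cap\pi^{-1}I$ is at most $\lambda(D)\,\pi\lambda(I)/\pi\lambda(\pi D)$. Summing over $I$ gives $\int_Dq_j/p_j\dd\lambda\leq\lambda(D)$. As $Z_j$ is constant on $D$, induction yields $\int Z_J\dd\lambda\leq1$. By Markov's inequality and Borel-Cantelli, almost everywhere $Z_J\leq J^2$ for large $J$. Finally, $\prod_{j<J}q_j(y)=\pi\lambda(\pi D_J(y))$.
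\end{proof}

\section{Patterson-Sullivan theory}\label{s.PS}
\subsection{The Bowen-Margulis-Sullivan measure}
We refer to \cite{Rob} for the constructions in this subsection. Let $o\in\Hr^{n+1}$ be the point fixed by $K$, and let $M\simeq\SO(n)$ be the centralizer of $A$ in $K$. Then $G/M$ is the unit tangent bundle, on which $A=\{a_t\}$ acts as the geodesic flow. We orient $A$ and parametrize $N=\{h_y\ ;\ y\in\R^n\}$ so that
\[ h_yh_z=h_{y+z},\qquad h_ya_t=a_th_{e^ty},\qquad \theta h_y=h_{\theta y}\theta\quad(\theta\in M), \]
and we regard $U$ as a subspace of $\R^n$. Let $g^\pm$ be the endpoints of the geodesic $t\mapsto ga_to$, and let $\beta_\xi(p,q)=\lim_{z\to\xi}\big(d(p,z)-d(q,z)\big)$ be the Busemann function.

The Patterson-Sullivan measure $\nu$ is a finite measure on $\partial\Hr^{n+1}$, with support the limit set, such that $\mathrm d(\gamma\nu)/\mathrm d\nu(\xi)=e^{\delta\beta_\xi(o,\gamma o)}$ for $\gamma\in\Gamma$. In the coordinates $\xi=g^-$, $\eta=g^+$, $s=\beta_\xi(go,o)$ on $G/M$, consider the measure
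\[ e^{-\delta s}\,e^{\delta\beta_\eta(o,go)}\dd\nu(\xi)\dd\nu(\eta)\dd s . \]
Its $M$-invariant lift $\tBMS$ to $G$ is left $\Gamma$-invariant and right $AM$-invariant. The BMS measure $\BMS$ is the measure on $X=\Gamma\backslash G$ that agrees locally with $\tBMS$. From now on it is assumed finite, and we scale $\nu$ so that $\BMS(X)=1$.

\subsection{The measures on horospheres}
Along an orbit $gN$ the coordinates $\xi$ and $s$ are constant. The map $y\mapsto(gh_y)^+$ is, up to a similarity of $\R^n$, the inverse of the stereographic projection from $g^-$. Define a Radon measure on $\R^n$ by
\begin{equation}\label{eq.def}
\mathrm d\mu_g(y)=e^{\delta\beta_\eta(o,gh_yo)}\dd\nu(\eta),\qquad\eta=(gh_y)^+ .
\end{equation}
By the transformation rule for $\nu$, it depends only on $x=\Gamma g$, and we also denote it by $\mu_x$. The definition gives
\begin{equation}\label{eq.equiv}
\mu_{xh_y}(E)=\mu_x(y+E),\quad \mu_{x\theta}(E)=\mu_x(\theta E),\quad \mu_{xa_t}(E)=e^{\delta t}\mu_x(e^{-t}E).
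\end{equation}
The coordinates $(\xi,s)$ identify $KA/M$ with $\partial\Hr^{n+1}\times\R$. Let $\tau$ be the $M$-invariant lift of $e^{-\delta s}\dd\nu(\xi)\dd s$ to $KA$. Then
\begin{equation}\label{eq.fubini}
\int_Gf\dd\tBMS=\int_{KA}\int_{\R^n}f(gh_y)\dd\mu_g(y)\dd\tau(g),
\end{equation}
because both sides define $M$-invariant measures with the same image in $G/M$.

For $Y\subset X$ and $x\in X$, we write
\[ Y_x=\{y\in\R^n\ ;\ xh_y\in Y\}. \]

\begin{lemma}\label{lem.null}
A Borel set $Y\subset X$ is negligible if and only if $\mu_x(Y_x)=0$ for almost every $x$. In particular, $0$ lies in the support of $\mu_x$ for almost every $x$.
\end{lemma}
\begin{proof}
The set $Z=\{x\ ;\ \mu_x(Y_x)>0\}$ is $N$-invariant. By \eqref{eq.fubini}, each of $Y$ and $Z$ is negligible exactly when $\tau\{g\ ;\ \Gamma g\in Z\}=0$. For the last assertion take $Y=\{x\ ;\ 0\notin\operatorname{supp}\mu_x\}$, so that $Y_x$ is the complement of $\operatorname{supp}\mu_x$.
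\end{proof}

Thus $\varphi(x)=\mu_x(B_1)$ is finite and almost everywhere positive. It is $M$-invariant, and
\begin{equation}\label{eq.phi}
\mu_x(B_{e^{-t}})=e^{-\delta t}\varphi(xa_t).
\end{equation}
The following fact is known; see \cite{Led}.

\begin{lemma}\label{lem.dim}
For almost every $x$, $\mu_x(B_r)=r^{\delta+o(1)}$ as $r\to0$. Consequently, for $0\leq s<\delta$, the potential
\[ I_s(x,\rho)=\int_{B_\rho}|y|^{-s}\dd\mu_x(y) \]
is finite for all $\rho>0$ and tends to $0$ with $\rho$.
\end{lemma}
\begin{proof}
By \eqref{eq.phi}, the function $\delta+\log\varphi(x)-\log\varphi(xa_1)$ is non-negative. Its Birkhoff averages $\delta+(\log\varphi(x)-\log\varphi(xa_j))/j$ therefore converge almost everywhere in $[0,\infty]$. They converge to $\delta$ in measure, since the law of $\varphi(xa_j)$ does not depend on $j$. So $\log\varphi(xa_j)=o(j)$ almost everywhere, and \eqref{eq.phi} gives the first claim. The second follows by summing over the shells $B_{e^{-j}}\setminus B_{e^{-j-1}}$.
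\end{proof}

\subsection{Recurrence and dissipativity}\label{ss.rec}
We use the definitions of \cite{Duf}. A Borel set $W\subset X$ is \emph{wandering} if $W_x\cap U$ is bounded for almost every $x\in X$. The BMS measure is \emph{totally dissipative} if countably many wandering sets cover $X$. It is \emph{totally recurrent} if, for every Borel set $Y$, the set $Y_x\cap U$ is unbounded for almost every $x\in Y$.

One remark takes care of measurability below. If $F\subset X$ is compact and $S\subset\R^n$ is $\sigma$-compact, then $\{x\ ;\ \operatorname{Card}(F_x\cap S)\geq p\}$ is $\sigma$-compact. Indeed, it is the projection of the $\sigma$-compact set of all $(x,y_1,\dots,y_p)$ with distinct $y_i\in S$ and $xh_{y_i}\in F$.

\section{Dynamics and dimension along a subgroup of $N$}
\subsection{Dynamics: proof of Theorem A}\label{ss.dyn}
Recall that $k=n-m$.

\begin{proposition}\label{prop.diss}
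If $\delta\leq k$, there is a $\sigma$-compact set $\Omega\subset X$ of full measure such that $\Omega_x\cap U=\{0\}$ for every $x\in\Omega$.
\end{proposition}
\begin{proof}
\emph{Step 1: a large compact set.} Fix $\varepsilon>0$, and choose $c>0$ with $\BMS\{\varphi>c\}>1-\varepsilon$. The set of $x$ such that $\varphi(xa_j)>c$ for infinitely many $j\geq0$ is $M$-invariant. It has measure $>1-\varepsilon$, by $A$-invariance and Fatou's lemma. It therefore contains a compact set $F$ of measure $>1-\varepsilon$, and replacing $F$ by $FM$ we may take $F$ to be $M$-invariant. By \eqref{eq.equiv} and \eqref{eq.phi}, for all $x\in X$ and $y\in F_x$ there are arbitrarily small $r$ with
\begin{equation}\label{eq.heavy}
\mu_x(B(y,r))>cr^\delta\geq cr^k .
\end{equation}

\emph{Step 2: for almost every $x$, the set $F_x\cap U$ has no non-zero accumulation point.} Fix $x\in X$ and integers $L,j\geq1$. Cover the compact set $E=F_x\cap\{1/L\leq|y|\leq L\}$ by finitely many balls of radius $<1/j$ that are centred in $E$ and satisfy \eqref{eq.heavy}. Selecting greedily by decreasing radius, we obtain disjoint balls $B(y_i,r_i)$ such that the $B(y_i,3r_i)$ cover $E$. Let $Z_j(\theta)$ be the number of balls $B(y_i,3r_i)$ that meet $\theta U$. By \eqref{eq.tube} and \eqref{eq.heavy},
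\[ \int Z_j\dd\theta\leq C_0(3L)^k\sum_ir_i^k\leq C_0(3L)^kc^{-1}\mu_x(B_{L+1}). \]
This bound does not depend on $j$, and $\operatorname{Card}(E\cap\theta U)\leq\liminf_jZ_j(\theta)$. By Fatou's lemma, $E\cap\theta U$ is finite for almost every $\theta$. Since $L$ is arbitrary and $F_{x\theta}\cap U=\theta^{-1}(F_x\cap\theta U)$, the claim holds at $x\theta$ for almost every $\theta$. As $\BMS$ is $M$-invariant, it holds almost everywhere.

\emph{Step 3: change of base point.} Choose a compact set $F'\subset F$ of measure $>1-\varepsilon$ whose points all have the property of Step 2. Then $0$ is isolated in $F'_x\cap U$ for every $x\in F'$. This is clear if $0$ is the only point. Otherwise take $u\neq0$ in $F'_x\cap U$. Then $xh_u\in F'$, so the set
\[ F_{xh_u}\cap U=(F_x\cap U)-u \]
does not accumulate at $-u$. In other words, $F_x\cap U$ does not accumulate at $0$.

\emph{Step 4: dilation.} By Step 3, for small $\rho>0$ there is a compact set $D\subset F'$ of measure $>1-\varepsilon$ such that $Dh_u\cap D=\emptyset$ for all $u\in U$ with $0<|u|<\rho$. The set $Da_t$ has the same measure, and the same property with $e^t\rho$ in place of $\rho$. So for every $j\geq1$ there is a compact set $\Omega_j$ of measure $>1-2^{-j}$ such that $\Omega_jh_u\cap\Omega_j=\emptyset$ for all $u\in U$ with $0<|u|<j$. Take $\Omega=\bigcup_i\bigcap_{j\geq i}\Omega_j$.
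\end{proof}

\begin{proposition}\label{prop.rec}
If $\delta>k$ and $F\subset X$ is a compact set of positive measure, then $R(F)=\{u\in U\ ;\ Fh_u\cap F\neq\emptyset\}$ is unbounded.
\end{proposition}
\begin{proof}
Suppose that $R(F)$ is bounded, and write $\BMS(F)=3\varepsilon$.

\emph{Step 1: a large box.} Choose a compact set $P\subset KA$ and $L>0$ such that the image in $X$ of $Q=\{gh_y\ ;\ g\in P,\ y\in B_L\}$ has measure $>1-\varepsilon$. There is a constant $C_1$ such that, for every $r\in(0,1]$, the ball $B_L$ can be partitioned into at most $C_1r^{-k}$ Borel sets $S$ with $\operatorname{diam}\pi S<r$. Fix $c>0$ with $cC_1\tau(P)\leq\varepsilon$.

\emph{Step 2: short tubes have little mass.} Let
\[ H(\rho,r)=\{x\ ;\ \mu_x(B_\rho\cap T_r)>cr^k\}. \]
By \eqref{eq.tube} and \eqref{eq.equiv}, $\int\mu_{x\theta}(B_\rho\cap T_r)\dd\theta\leq C_0r^kI_k(x,\rho)$. Markov's inequality in $\theta$ and $M$-invariance give
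\[ \BMS(H(\rho,r))\leq\int\min\{1,\,C_0c^{-1}I_k(x,\rho)\}\dd\BMS(x). \]
The right side does not depend on $r$. Since $k<\delta$, it tends to $0$ with $\rho$, by Lemma \ref{lem.dim}. Fix $\rho$ for which it is less than $\varepsilon$.

\emph{Step 3: contraction.} The choices made so far depend on $F$ only through its measure. Since $R(Fa_t)=e^tR(F)$, we may replace $F$ by some $Fa_t$ and assume that $R(F)\subset B_\rho$. The compact set
\[ \{y\in\R^n\ ;\ \rho\leq|y|\leq2L,\ Fh_y\cap F\neq\emptyset\} \]
is then disjoint from $U$, hence from $T_r$ for some $r\in(0,1]$. Put $Y=F\setminus H(\rho,r)$, so that $\BMS(Y)>2\varepsilon$.

\emph{Step 4: counting.} Let $x\in X$, and let $S$ be a piece of the partition of $B_L$ at scale $r$. If $S\cap Y_x$ contains a point $y$, then $(S\cap Y_x)-y\subset B_\rho\cap T_r$ by the choice of $r$. Since $xh_y\notin H(\rho,r)$,
\[ \mu_x(S\cap Y_x)\leq\mu_{xh_y}(B_\rho\cap T_r)\leq cr^k . \]
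Summing over $S$ gives $\mu_x(B_L\cap Y_x)\leq cC_1$. By \eqref{eq.fubini}, the part of $Q$ lying above $Y$ has measure at most $cC_1\tau(P)\leq\varepsilon$, and so has its image in $X$. Hence $\BMS(Y)<2\varepsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\delta\leq k$, and take $\Omega$ from Proposition \ref{prop.diss}. The $\sigma$-compact sets $\{xh_u\ ;\ x\in\Omega,\ u\in U\cap B_j\}$, $j\geq1$, are wandering. The complement of their union is $U$-invariant and negligible, so it is wandering too. Thus $\BMS$ is totally dissipative. It has no atoms, so there is a compact set $E\subset\Omega$ with $0<\BMS(E)<1$. The invariant set $EU$ has the same measure as $E$, so $\BMS$ is not ergodic.

Let $\delta>k$. If $E\subset X$ is compact and $j\geq1$, every compact subset $F$ of the Borel set $\{x\in E\ ;\ E_x\cap U\subset B_j\}$ satisfies $R(F)\subset B_j$. By Proposition \ref{prop.rec} this Borel set is negligible. So $E_x\cap U$ is unbounded for almost every $x\in E$. Every Borel set is, up to a negligible set, a countable union of compact subsets, and total recurrence follows.
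\end{proof}

\subsection{Dimension and transverse dimension}
In the rest of the paper, $1\leq m\leq n-1$.

\begin{theorem}\label{th.dim}
The following holds for almost every $x\in X$. Let $B\subset\R^n$ be a bounded Borel set with $\mu_x(B)>0$, let $\lambda=\mu_x|B$, and let $\lambda=\int\lambda_v\dd(\pi\lambda)(v)$ be its disintegration along the planes $v+U$.
\begin{enumerate}
\item If $\delta\leq k$, then $\pi\lambda$ has exact dimension $\delta$, and almost every $\lambda_v$ is a Dirac mass.
\item If $\delta>k$, then $\pi\lambda$ is absolutely continuous, hence of exact dimension $k$, and almost every $\lambda_v$ has exact dimension $\delta-k$.
\end{enumerate}
\end{theorem}

By \eqref{eq.fubini}, the $\mu_x$ are the conditional measures of $\BMS$ along $N$, and the $\lambda_v$ are normalized pieces of its conditional measures along $U$. So this is the statement of \cite[Theorem 4.1]{Duf}, without Zariski density.

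\begin{lemma}\label{lem.tubes}
For almost every $x$ and every $L>0$:
\begin{enumerate}
\item if $0<s<\min\{\delta,k\}$, then $\mu_x(B_L\cap T_r)=O(r^s)$;
\item if $0\leq s<\delta-k$, then $\displaystyle\liminf_{r\to0}r^{-k}\int_{B_L\cap T_r}|y|^{-s}\dd\mu_x(y)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Countably many values of $s$ and $L$ suffice. By $M$-invariance, it is enough to prove each claim at $x\theta$ for almost every $\theta$, where $x$ satisfies Lemma \ref{lem.dim}. For $s<k$, \eqref{eq.tube} gives $\int|\pi\theta^{-1}y|^{-s}\dd\theta\leq C_s|y|^{-s}$. So in the first case
\[ \iint_{B_L}|\pi y|^{-s}\dd\mu_{x\theta}(y)\dd\theta\leq C_sI_s(x,L)<\infty . \]
The inner integral is thus finite for almost every $\theta$, and it bounds $r^{-s}\mu_{x\theta}(B_L\cap T_r)$. In the second case, apply Fatou's lemma to
\[ \int r^{-k}\int_{B_L\cap T_r}|y|^{-s}\dd\mu_{x\theta}(y)\dd\theta\leq C_0I_{k+s}(x,L)<\infty.\qedhere \]
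\end{proof}

\begin{proof}[Proof of Theorem \ref{th.dim}]
By Lemma \ref{lem.null} we may assume that, for $\mu_x$-almost every $y$, the point $xh_y$ satisfies Lemmas \ref{lem.dim} and \ref{lem.tubes}, and lies in $\Omega$ if $\delta\leq k$. Then $\mu_x$ has exact dimension $\delta$, and so has $\lambda$ by (D1). Take $L>\operatorname{diam}B$. For $y\in B$, the translate of $\lambda$ by $-y$ is at most $\mu_{xh_y}|B_L$.

Suppose that $\delta\leq k$. For $\lambda$-almost every $y$ and all $s\in(0,\delta)$,
\[ r^{\delta+o(1)}=\lambda(B(y,r))\leq\pi\lambda(B(\pi y,r))\leq\mu_{xh_y}(B_L\cap T_r)=O(r^s). \]
So $\pi\lambda$ has exact dimension $\delta$. Moreover $\pi$ is injective on $\Omega_x$, which carries $\lambda$. This proves 1.

Suppose that $\delta>k$. For $\lambda$-almost every $y$ and all $s\in[0,\delta-k)$,
\begin{equation}\label{eq.slice}
\liminf_{r\to0}r^{-k}\int_{y+T_r}|z-y|^{-s}\dd\lambda(z)<\infty .
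\end{equation}
Taking $s=0$ and using (D2), we see that $\pi\lambda$ is absolutely continuous, and that $r^{-k}\lambda(y+T_r)$ has a finite positive limit for almost every $y$. Apply (D1) to the functions $v\mapsto\int f\dd\lambda_v$, with $f$ in a countable dense subset of $C(\overline B)$. This shows that the normalized restriction of $\lambda$ to $y+T_r$ converges weakly to $\lambda_{\pi y}$ for almost every $y$. By lower semicontinuity, \eqref{eq.slice} gives $\int|z-y|^{-s}\dd\lambda_{\pi y}(z)<\infty$. So the lower local dimension of $\lambda_{\pi y}$ at $y$ is at least $\delta-k$.

For the upper bound, let $D$ be a dyadic cube of level $j$ with $\lambda(D)>0$. By disintegration, $\lambda\{y\in D\ ;\ \lambda_{\pi y}(D)\leq t\}\leq t\,\pi\lambda(\pi D)$. Take $t=j^{-2}\lambda(D)/\pi\lambda(\pi D)$ and sum over $D$ and $j$. By Borel-Cantelli and (D3), for almost every $y$ and large $j$,
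\[ \lambda_{\pi y}(D_j(y))\geq\frac{\lambda(D_j(y))}{j^2\,\pi\lambda(\pi D_j(y))}=2^{-j(\delta-k+o(1))}. \]
So the upper local dimension of $\lambda_{\pi y}$ at $y$ is at most $\delta-k$.
\end{proof}

\section{Dimension of projections}
\subsection{Statement}
\begin{theorem}\label{th.proj}
Suppose that $\Gamma$ is Zariski-dense and that its BMS measure is finite. For almost every $x\in X$, every non-zero finite measure $\lambda'\ll\mu_x$ is regular.
\end{theorem}

This applies to the restrictions of $\mu_x$ to bounded sets, as in \cite[Theorem 5.2]{Duf}. It also implies Theorem B. Indeed, by \eqref{eq.def} the stereographic image of $\nu$ from $g^-$ is, up to a similarity, a finite measure equivalent to $\mu_g$. And $g\mapsto g^-$ sends a set of full $\tBMS$-measure onto a set of full $\nu$-measure.

Zariski density enters only through the following theorem of Winter.
\begin{theorem}[\cite{Win}]\label{th.winter}
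If $\Gamma$ is Zariski-dense and $\BMS$ is finite, the action of $A$ on $(X,\BMS)$ is mixing.
\end{theorem}

\subsection{Proof of Theorem \ref{th.proj}}
Fix $1\leq k\leq n-1$, $0<s<\min\{\delta,k\}$ and $0<\varepsilon<1/(2n+1)$. For a $k$-plane $V$, let $\pi_V$ be the orthogonal projection onto $V$ and $T^V_r=\{y\ ;\ |\pi_Vy|<r\}$. For an integer $b\geq2$, put
\[ Y(V)=\big\{x\ ;\ \mu_x(B_n\cap T^V_{2n/b})\leq b^{-s}\mu_x(B_\varepsilon)\big\}. \]
By $M$-invariance, the measure of $Y(V)$ does not depend on $V$. It tends to $1$ as $b\to\infty$, by Lemma \ref{lem.null} and by the first part of Lemma \ref{lem.tubes} with an exponent slightly larger than $s$. Fix $b$ for which it exceeds $1-\varepsilon$.

Let $\mathcal V$ be a countable dense set of $k$-planes. By Theorem \ref{th.winter}, $a_{\log b}$ acts ergodically. Birkhoff's theorem and Lemma \ref{lem.null} show that almost every $x$ has the following property: for $\mu_x$-almost every $y$ and every $V_0\in\mathcal V$, the integers $j\geq0$ with $xh_ya_{j\log b}\in Y(V_0)$ have density $>1-\varepsilon$. Fix such an $x$, with $\mu_x$ of exact dimension $\delta$.

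Now let $V$ be any $k$-plane, and write $\pi=\pi_V$. Choose $V_0\in\mathcal V$ with $\|\pi-\pi_{V_0}\|<1/b$. Then $B_n\cap T^V_{n/b}\subset T^{V_0}_{2n/b}$, so for the integers $j$ above, \eqref{eq.equiv} gives
\begin{equation}\label{eq.good}
\mu_x\big(y+b^{-j}(B_n\cap T^V_{n/b})\big)\leq b^{-s}\mu_x\big(B(y,\varepsilon b^{-j})\big).
\end{equation}

Use orthonormal coordinates adapted to $V^\perp\oplus V$. For each $y$ and Lebesgue-almost every $z$, the sequence $b^j(y-z)$ is equidistributed modulo $\mathbf Z^n$. By Fubini's theorem, one $z$ works for $\mu_x$-almost every $y$. Place the origin of the $b$-adic grid at this $z$. Then, for $\mu_x$-almost every $y$, we have $B(y,\varepsilon b^{-j})\subset D_j(y)$ for a set of $j$ of density at least $1-2n\varepsilon$.

Let $D$ be a unit cube of the grid with $\mu_x(D)>0$, and let $\lambda$ be the normalized restriction of $\mu_x$ to $D$. The set $D_j(y)\cap\pi^{-1}\pi D_{j+1}(y)$ is contained in the set on the left of \eqref{eq.good}. So, in the notation of Lemma \ref{lem.lea}, for $\lambda$-almost every $y$ we have $p_j(y)\leq b^{-s}$ for a set of $j$ of lower density at least $1-(2n+1)\varepsilon$. For the other $j$ we have $p_j(y)\leq1$. By Lemma \ref{lem.lea} and (D3), the lower local dimension of $\pi\lambda$ is almost everywhere at least
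\[ s\,\big(1-(2n+1)\varepsilon\big). \]

Let $\lambda'\ll\mu_x$ be finite. The measure $\pi(\lambda'|D)$ is absolutely continuous with respect to both $\pi\lambda$ and $\pi\lambda'$. By (D1), the same lower bound therefore holds for $\pi\lambda'$ at $\pi(\lambda'|D)$-almost every point. Summing over $D$, it holds $\pi\lambda'$-almost everywhere. On the other hand, the upper local dimension of $\pi\lambda'$ is almost everywhere at most $k$, by (D2). It is also at most $\delta$, because $\pi$ is Lipschitz and $\lambda'$ has exact dimension $\delta$.

The negligible set of $x$ that we discarded depends on $k$, $s$ and $\varepsilon$, but not on $V$ or $\lambda'$. Letting $s\to\min\{\delta,k\}$ and $\varepsilon\to0$ along sequences, for each $k$, completes the proof. \qed

\end{document}
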